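\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\Toep}{Toep}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Noisy super-resolution from a rank-two commutator:\\
A short proof of the optimal error scaling of ESPRIT}
\author{Claude}
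\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
ESPRIT estimates the locations of point sources from $n$ noisy Fourier samples.
Ding, Epperly, Lin, and Zhang proved that its error is $\tO(n^{-3/2})$ even when
every sample carries bias and random noise of constant size. Their proof expands
the perturbed eigenspace to second order and tracks cancellations among the terms.
We give an elementary proof of about three pages that uses no perturbation series.
The commutator of a Toeplitz matrix with the shift has rank at most two. We deduce
from this that a steering vector which is an eigenvector of the normalized data
matrix up to $\tO(n^{-1/2})$ gives an eigenvector of the ESPRIT matrix up to
$\tO(n^{-3/2})$. This yields the full theorem, for both locations and intensities,
with a weaker condition on $n$ and better dependence on the number and separation
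of the sources.
\end{abstract}

\section{Introduction}

Spectral estimation asks for the locations and intensities of point sources, given
finitely many of their Fourier coefficients. We work in the model of Ding, Epperly,
Lin, and Zhang~\cite{DELZ24}. The \emph{locations} $z_1,\dots,z_d$ lie on the unit
circle $\T$, the \emph{intensities} are $\mu_1\ge\dots\ge\mu_d>0$, and the data are
\begin{equation}\label{eq:model}
  g_j=\sum_{k=1}^d \mu_k z_k^j+E_j,\qquad j=0,\dots,n-1.
\end{equation}
As in \cite[Remark~1.6]{DELZ24}, the intensities are normalized by $\sum_k\mu_k=1$.
The first $r$ sources are \emph{dominant} and are to be estimated. The others act as
a bias. There are three assumptions.

\begin{enumerate}[label=\Alph*.]
\item \textbf{Separated locations.} The number
$\Delta:=\min\{|z_i-z_k| : i\le r,\ k\le d,\ k\ne i\}$ is positive.
(If $d=1$, put $\Delta=2$.) Non-dominant sources may be arbitrarily close to one another.
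\item \textbf{Light tail.} $\sum_{k>r}\mu_k\le\mu_r/8$.
\item \textbf{Sub-Gaussian noise.} The complex random variables $E_j$ are independent
and centered, and $\mathbb{P}(|E_j|\ge t)\le 2\exp(-t^2/(2\alpha^2))$ for all $t\ge0$.
\end{enumerate}

The main theorem of \cite{DELZ24} says that under these assumptions the ESPRIT
algorithm~\cite{RK89} finds the dominant locations with error $\tO(n^{-3/2})$.
This beats the Nyquist scale $1/n$, an effect those authors call \emph{noisy
super-resolution}. They also show that no algorithm has a better exponent.
Their lower bound has a short proof. Their upper bound goes through contour
integrals, Schur polynomials, and several nested series. This leads to our question.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Question:} Can the $n^{-3/2}$ rate be proved
without expanding the perturbed eigenvectors?}}
\end{center}

\paragraph{Notation.}
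Coordinates in $\C^n$ are numbered $0,\dots,n-1$, and $e_j$ is the $j$th basis vector.
We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $X^\dagger$ for the
adjoint, and $X^+$ for the pseudoinverse, which is $(X^\dagger X)^{-1}X^\dagger$ when
$X$ has full column rank. Deleting the last row of a matrix or vector $X$ gives $X_\up$,
and deleting the first gives $X_\dn$. Constants in $\cO$ and $\Omega$ are universal,
and a tilde hides logarithms. The \emph{steering vector} of $z\in\T$ is the unit vector
\[
  v(z):=n^{-1/2}(1,z,\dots,z^{n-1})^\top,
  \qquad\text{which satisfies}\qquad v(z)_\dn=z\,v(z)_\up .
\]

\subsection{ESPRIT algorithm}

For $x\in\C^n$, let $\Toep(x)$ be the Hermitian Toeplitz matrix with first column
$(\re x_0,x_1,\dots,x_{n-1})^\top$.\footnote{Keeping a non-real $x_0$ on the diagonal
would add a multiple of the identity, which changes no eigenvector.}
Given $g$ and $r$, ESPRIT in the form of \cite[Algorithm~1]{DELZ24} has three steps.
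\begin{enumerate}
\item Let the columns of $Q\in\C^{n\times r}$ be orthonormal eigenvectors for the $r$
largest eigenvalues of $\Toep(g)$.
\item Compute the eigenvalues $\zeta_1,\dots,\zeta_r$ of $W:=Q_\up^+Q_\dn$, and return
the locations $\hat z_i:=\zeta_i/|\zeta_i|$.
\item Form $\hat V:=[v(\hat z_1)\ \cdots\ v(\hat z_r)]$, and return the least-squares
intensities $\hat\mu:=\hat V^+g/\sqrt n$.
\end{enumerate}

\subsection{Contribution}

We answer the question by giving a short proof of the following result.

\begin{theorem}[Optimal error scaling, informal version of Theorem~\ref{thm:main}]
Assume A--C, $\alpha\ge1$, and $n=\widetilde\Omega(\alpha^2/(\mu_r^2\Delta))$.
With probability at least $1-1/n^2$, the output of ESPRIT can be labeled so that,
for all $i\le r$,
\[
  |\hat z_i-z_i|=\tO\Big(\frac{\alpha^3}{\mu_r^3\Delta^{1/2}n^{3/2}}\Big),\qquad
  |\hat\mu_i-\mu_i|=\tO\Big(\frac{\alpha^3}{\mu_r^3\Delta^{1/2}n^{1/2}}\Big).
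\]
\end{theorem}

The bounds of \cite[Theorem~1.4]{DELZ24} are larger by the factors $r^{3/2}/\Delta$ and
$r^{5/2}/\Delta$, respectively. Remark~\ref{rem:compare} checks that every part of the
formal statement, \cite[Theorem~3.1]{DELZ24}, follows from ours. The cubic dependence on
$\alpha/\mu_r$ is the same as there, and we do not claim that it is sharp.

The proof uses no result from \cite{DELZ24}. Its only outside ingredients are Weyl's
inequality, Gershgorin's theorem, continuity of eigenvalues, and Hoeffding's inequality,
all recalled in Appendix~\ref{app:prelim}.

\subsection{Related work}

Non-asymptotic analyses of subspace methods usually combine Vandermonde singular value
bounds with a norm bound on the perturbation of the signal subspace; see
Moitra~\cite{Moi15} and Li, Liao, and Fannjiang~\cite{LLF20}. Huang and Liu~\cite{HuangLiu26}
recently gave a concise analysis of ESPRIT of this kind for clustered sources. The change
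of basis $L=Q^\dagger V$ that we use below appears in their Appendix~A. In the present
regime, these arguments give the rate $\tO(n^{-1/2})$.

To our knowledge, \cite{DELZ24} has the only earlier proof of the $n^{-3/2}$ rate for
ESPRIT under A--C. Ying~\cite{Yin25} explains the exponent by a perturbative analysis,
and notes that this does not imply the rigorous bound. For separated sources, the same
exponent has been proved with linear dependence on the noise level for MUSIC and
Gradient-MUSIC~\cite{FLL25} and for Root-MUSIC~\cite{HuberLi26}. Those proofs bound the
location error by $\cO(1/n)$ times the subspace error. Huber and Li point out that such
an inequality is not known for ESPRIT.

We keep three ideas from \cite[Section~5]{DELZ24}: the comparison should allow a
non-unitary similarity, deleting a row disturbs orthogonality only by a boundary term,
and Toeplitz structure makes shifted sums cancel. That paper applies the cancellation to
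the terms of a series. The new step here is to apply it once, to the noisy matrix itself
(Lemma~\ref{lem:shift}). The commutator identity we use is the classical displacement
structure of Toeplitz matrices~\cite{KKM79}. Our use of the spectral gap follows the proof
of the Davis--Kahan theorem~\cite{DK70}, and reading an eigenvector equation one coordinate
at a time is standard in entrywise perturbation theory~\cite{CCFM21}. The noise estimate is
the Salem--Zygmund argument~\cite{SZ54}; see Meckes~\cite{Mec07} for the corresponding
bound on random Toeplitz matrices.

\subsection{Technical overview}

We never introduce the eigenvectors of the noiseless matrix. We work directly with
$A=\Toep(g)/(\mu_rn)$, which turns out to have a spectral gap and short columns.

\begin{definition}[Admissible matrix]\label{def:adm}
Let $1\le r<n$ and $0<\rho\le1/4$. A Hermitian Toeplitz matrix $A\in\C^{n\times n}$ is
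\emph{$\rho$-admissible} if its $r$ largest eigenvalues are at least $1/2$, its other
eigenvalues lie in $[-1/4,1/4]$, and each of its columns has norm at most $\rho$.
\end{definition}

For such a matrix, passing from $A$ to the ESPRIT matrix $W$ shrinks the residual of a
steering vector by a factor $\cO(\rho^2)$.

\begin{proposition}[Transfer of approximate eigenvectors]\label{prop:transfer}
Let $A$ be $\rho$-admissible, let the columns of $Q$ be orthonormal eigenvectors for its
$r$ largest eigenvalues, and let $W=Q_\up^+Q_\dn$. Let $z\in\T$ and $m\ge1$, and suppose
that $f:=Av(z)-mv(z)$ satisfies
\[
  \|f\|\le\theta\qquad\text{and}\qquad |f_0|,\ |f_{n-1}|\le\rho\theta .
\]
Then $w:=Q^\dagger v(z)$ satisfies
\[
  \|v(z)-Qw\|\le2\theta\qquad\text{and}\qquad \|Ww-zw\|\le70\rho^2\theta .
\]
\end{proposition}

At each dominant location, both $\rho$ and $\theta$ will be $\tO(n^{-1/2})$. The product
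$\rho^2\theta$ accounts for the exponent $3/2$.

To see where $\rho^2$ comes from, let $y=v(z)-Qw$. The residual $Ww-zw$ is controlled by
$Q_\up^\dagger y_\up$ and $Q_\up^\dagger y_\dn$. The first is a single boundary term,
because $Q^\dagger y=0$. The second pairs $Q$ with a shift of $y$. Since $A$ commutes with
the shift up to boundary terms, the shift barely couples the two sides of the spectral
gap, and the second term is small as well.

\subsection{Organization}

Section~\ref{sec:main} derives the main theorem from Proposition~\ref{prop:transfer}, and
Section~\ref{sec:transfer} proves the proposition. Appendix~\ref{app:prelim} lists the
textbook facts we use, and Appendix~\ref{app:noise} proves the noise estimate.

\section{Proof of the optimal error scaling}\label{sec:main}

\begin{theorem}[Optimal error scaling, formal version]\label{thm:main}
There is a universal constant $C$ with the following property. Assume A--C, $\alpha\ge1$,
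$n\ge2$, and
\begin{equation}\label{eq:n}
  n\ge\frac{C\alpha^2\log n}{\mu_r^2\Delta}.
\end{equation}
With probability at least $1-1/n^2$, the pairs $(\hat z_i,\hat\mu_i)$ returned by ESPRIT
can be labeled so that
\begin{equation}\label{eq:main}
  \max_{i\le r}|\hat z_i-z_i|
   =\cO\Big(\frac{\alpha^3\log^{3/2}n}{\mu_r^3\Delta^{1/2}n^{3/2}}\Big),\qquad
  \|\hat\mu-\mu_{\rm dom}\|
   =\cO\Big(\frac{\alpha^3\log^{3/2}n}{\mu_r^3\Delta^{1/2}n^{1/2}}\Big),
\end{equation}
where $\mu_{\rm dom}=(\mu_1,\dots,\mu_r)^\top$.
\end{theorem}

Randomness enters only through the following standard estimate, proved in
Appendix~\ref{app:noise}.

\begin{lemma}[Noise bounds]\label{lem:noise}
Assume C and $n\ge2$. Put $p(z):=\sum_{j=0}^{n-1}E_jz^{-j}$ and
$\nu:=C_0\alpha\sqrt{n\log n}$, where $C_0\ge2$ is a suitable universal constant.
With probability at least $1-1/n^2$, the following hold for all $z\in\T$ and
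$j\in\{0,n-1\}$:
\[
  |p(z)|\le\nu,\qquad \|\Toep(E)\|\le3\nu,\qquad
  \big|(\Toep(E)v(z))_j\big|\le2\nu/\sqrt n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the event of Lemma~\ref{lem:noise}, and set
\[
  \varepsilon:=\frac{\nu}{\mu_rn},\qquad
  \gamma:=\frac{\varepsilon}{\sqrt\Delta},\qquad
  \rho:=4\varepsilon,\qquad
  \theta:=\frac{2}{\mu_r\Delta n}+3\varepsilon .
\]
With $C=10^4C_0^2$, condition \eqref{eq:n} says that $\gamma\le1/100$. We have
$\nu\ge\sqrt n$ and $r\le1/\mu_r$. Because the locations lie on the unit circle, we also
have $\Delta\le2$ and $r\Delta\le2\pi$. Therefore
\begin{equation}\label{eq:params}
  \frac1{\mu_r\sqrt n}\le\varepsilon\le\frac1{50},\qquad
  \frac{r}{\mu_r\Delta n}\le\gamma^2,\qquad
  \sqrt r\,\theta\le2\gamma^2+3\sqrt{2\pi}\,\gamma\le8\gamma .
\end{equation}
In particular, $r<n$. Write $v_k:=v(z_k)$ and $V:=[v_1\ \cdots\ v_r]$. Summing a
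geometric progression gives
\begin{equation}\label{eq:overlap}
  |v(z)^\dagger v(z')|\le\frac{2}{n|z-z'|}\qquad\text{for distinct }z,z'\in\T .
\end{equation}
The matrix $V^\dagger V$ has unit diagonal, and $4r/(n\Delta)\le1/4$ by \eqref{eq:params}.
So Gershgorin's theorem gives
\begin{equation}\label{eq:gram}
  V^\dagger V\succeq\tfrac34 I,
\end{equation}
and the same holds for the steering vectors of any $r$ points of $\T$ with mutual
distances at least $\Delta/2$.

\medskip\noindent\textbf{Hypotheses of Proposition~\ref{prop:transfer}.}
Put $m_k:=\mu_k/\mu_r$ and $N:=\Toep(E)/(\mu_rn)$. Then $\sum_km_k=1/\mu_r$,
$\|N\|\le3\varepsilon$, and
\[
  A:=\frac{\Toep(g)}{\mu_rn}=\sum_{k=1}^dm_kv_kv_k^\dagger+N .
\]
The terms with $k\le r$ add up to a matrix of rank $r$ that is $\succeq VV^\dagger$.
By \eqref{eq:gram}, its nonzero eigenvalues are at least $3/4$. The rest of $A$ has norm
at most $1/8+3\varepsilon\le1/4$, so Weyl's inequality gives the eigenvalue conditions of
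Definition~\ref{def:adm}. Each column of $A$ has norm at most
$1/(\mu_r\sqrt n)+3\varepsilon\le\rho\le1/4$. Thus $A$ is $\rho$-admissible.

Fix $i\le r$. Then $m_i\ge1$, and
\[
  f:=Av_i-m_iv_i=\sum_{k\ne i}m_k(v_k^\dagger v_i)\,v_k+Nv_i .
\]
By \eqref{eq:overlap}, $\sum_{k\ne i}m_k|v_k^\dagger v_i|\le2/(\mu_r\Delta n)$, so
$\|f\|\le\theta$. The entries of each $v_k$ have modulus $n^{-1/2}$, and the first and last
entries of $Nv_i$ have modulus at most $2\varepsilon/\sqrt n$. Hence
$|f_0|,|f_{n-1}|\le\theta/\sqrt n\le\rho\theta$, and the proposition applies to $z=z_i$.

\medskip\noindent\textbf{Location estimation.}
Let $L:=Q^\dagger V$ and $Z:=\diag(z_1,\dots,z_r)$. The proposition bounds each of the $r$
columns of $V-QL$ and of $WL-LZ$. With \eqref{eq:params} and $\rho^2=16\gamma^2\Delta$,
this gives
\[
  \|V-QL\|\le2\sqrt r\,\theta\le16\gamma,\qquad
  \|WL-LZ\|\le70\rho^2\sqrt r\,\theta\le10^4\gamma^3\Delta .
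\]
By the first bound and \eqref{eq:gram},
$\sigma_{\min}(L)=\sigma_{\min}(QL)\ge\sqrt3/2-16\gamma\ge1/2$. Consequently
\[
  L^{-1}WL=Z+F,\qquad\text{where}\qquad
  \|F\|\le\eta:=2\cdot10^4\gamma^3\Delta\le\Delta/50 .
\]
If $0\le t\le1$ and $(Z+tF)x=\zeta x$ with $\|x\|=1$, then
$\min_i|\zeta-z_i|\le\|(\zeta I-Z)x\|\le\eta$. So the eigenvalues of $Z+tF$ stay in the
closed disks of radius $\eta$ about $z_1,\dots,z_r$. These disks are disjoint and do not
contain $0$. By continuity in $t$, the $i$th disk contains exactly one eigenvalue of $W$,
which we label $\zeta_i$. Since $\hat z_i$ is the point of $\T$ nearest to $\zeta_i$,
\begin{equation}\label{eq:loc}
  |\hat z_i-z_i|\le2|\zeta_i-z_i|\le2\eta .
\end{equation}
As $\eta=\cO(\varepsilon^3/\sqrt\Delta)$, this is the first bound in \eqref{eq:main}.

\medskip\noindent\textbf{Intensity estimation.}
By \eqref{eq:loc}, the points $\hat z_i$ are at distance at least $\Delta/2$ from one
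another and from every $z_k$ with $k>r$. In particular,
$\hat V^\dagger\hat V\succeq\frac34I$. Write $g/\sqrt n=V\mu_{\rm dom}+h$, where
$h:=\sum_{k>r}\mu_kv_k+E/\sqrt n$. Then
\[
  \hat\mu-\mu_{\rm dom}
  =\hat V^+\sum_{i\le r}\mu_i\big(v(z_i)-v(\hat z_i)\big)
   +(\hat V^\dagger\hat V)^{-1}\hat V^\dagger h .
\]
The first term has norm $\cO(n\eta)$, because $\|v(z)-v(z')\|\le n|z-z'|$ and
$\sum_{i\le r}\mu_i\le1$. For the second term, \eqref{eq:overlap} and the uniform bound
on $p$ give
\[
  |v(\hat z_i)^\dagger h|\le\frac4{n\Delta}+\frac{|p(\hat z_i)|}{n}\le2\theta .
\]
So the second term has norm $\cO(\sqrt r\,\theta)=\cO(\gamma)$. This is also $\cO(n\eta)$,
because $n\gamma^2\Delta=n\varepsilon^2\ge1$. The second bound in \eqref{eq:main} follows.
\end{proof}

\begin{remark}[Recovering the original statement]\label{rem:compare}
Put
\[
  B:=\Big(\frac{\alpha\sqrt{\log n}}{\mu_r\sqrt\Delta}+r^{3/2}\Big)
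     \frac{\alpha^2\log n}{\mu_r^2\Delta n^{3/2}} .
\]
Theorem~3.1 of \cite{DELZ24} assumes $\alpha>1$ and considers the two conditions
\[
  n=\Omega\Big(\Big(\frac{r\alpha^{4/3}}{\mu_r^{4/3}\Delta^{2/3}}
     +\frac{\alpha^2}{\mu_r^2\Delta}\Big)\ell\Big)
  \qquad\text{and}\qquad
  n=\Omega\Big(\Big(\frac{r\alpha^{4/3}}{\mu_r^{4/3}\Delta^{4/3}}
     +\frac{\alpha^2}{\mu_r^2\Delta^{5/3}}\Big)\ell\Big),
\]
where $\ell$ is a logarithmic factor in $r,\alpha,1/\mu_r,1/\Delta$. Under the first it
asserts location error $\cO(rB)$. Under the second it asserts location error $\cO(B)$ and
intensity error $\cO(rnB)$. Errors are measured in the maximum norm, after a common
relabeling. With $s:=\alpha^2/(\mu_r^2\Delta)\ge1/2$, either condition gives
$n=\Omega(s\log(2+s))$, which implies \eqref{eq:n} when the constant is large enough.
The two bounds in \eqref{eq:main} are $\cO(\Delta B)$ and $\cO(\Delta nB)$.
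Since $\Delta\le2$, all three assertions follow, already under the first condition.
\end{remark}

\section{Transfer of approximate eigenvectors}\label{sec:transfer}

This section proves Proposition~\ref{prop:transfer}. Let $A$ and $Q$ be as in its
statement, and let $\mathcal K:=\ker Q^\dagger$ be the span of the remaining eigenvectors.
We have $Q^\dagger A=\Lambda Q^\dagger$ with $\Lambda\succeq\frac12I$, and the rows and
columns of $A$ have norm at most $\rho$. Hence, for all $x\in\C^n$ and all $j$,
\begin{equation}\label{eq:basic}
  \|Q^\dagger x\|\le2\|Q^\dagger Ax\|,\qquad
  \|Q^\dagger e_j\|\le2\rho,\qquad
  |(Ax)_j|\le\rho\|x\| .
\end{equation}
The bound on the remaining eigenvalues gives
\begin{equation}\label{eq:contract}
  Ax\in\mathcal K\quad\text{and}\quad\|Ax\|\le\tfrac14\|x\|
  \qquad\text{for all }x\in\mathcal K .
\end{equation}
The next lemma is the only place in this section where $A$ has to be Toeplitz.

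\begin{lemma}[Shifting almost preserves orthogonality]\label{lem:shift}
Every $x\in\mathcal K$ satisfies
\[
  \|Q_\up^\dagger x_\dn\|\le16\rho^2\|x\|+2\rho|x_0| .
\]
\end{lemma}

\begin{proof}
Define the shift $Sx:=(x_1,\dots,x_{n-1},0)^\top$, so that
$Q_\up^\dagger x_\dn=Q^\dagger Sx$. For $j\le n-2$ and $k\ge1$, the Toeplitz property gives
$(AS)_{jk}=A_{j,k-1}=A_{j+1,k}=(SA)_{jk}$. The last row of $SA$ and the first column of
$AS$ vanish. Thus, for every $x\in\C^n$,
\[
  ASx=SAx+(ASx)_{n-1}\,e_{n-1}-x_0\,SAe_0 .
\]
Multiply by $Q^\dagger$ and use \eqref{eq:basic}, $\|S\|\le1$, and $\|Ae_0\|\le\rho$ to get
\begin{equation}\label{eq:step}
  \|Q^\dagger Sx\|\le2\|Q^\dagger ASx\|
  \le2\|Q^\dagger SAx\|+4\rho^2\|x\|+2\rho|x_0| .
\end{equation}
Let $\kappa$ be the maximum of $\|Q^\dagger SAu\|$ over unit vectors $u\in\mathcal K$, and
let $u$ attain it. Apply \eqref{eq:step} to $x=Au$. By \eqref{eq:basic} and
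\eqref{eq:contract}, this vector lies in $\mathcal K$ and has $\|x\|\le1/4$ and
$|x_0|\le\rho$. Therefore
\[
  \kappa\le\tfrac12\kappa+\rho^2+2\rho^2,\qquad\text{that is,}\qquad\kappa\le6\rho^2 .
\]
For an arbitrary $x\in\mathcal K$, substitute $\|Q^\dagger SAx\|\le6\rho^2\|x\|$ into
\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $y:=v(z)-Qw\in\mathcal K$. The projector $I-QQ^\dagger$ commutes with $A$. Applying it
to $mv(z)=Av(z)-f$ gives
\[
  my=Ay-(I-QQ^\dagger)f .
\]
Since $m\ge1$, \eqref{eq:contract} yields $\|y\|\le\frac14\|y\|+\theta$. So
$\|y\|\le2\theta$, which is the first claim. Coordinate $j\in\{0,n-1\}$ of the same
equation, together with \eqref{eq:basic}, yields
\[
  |y_j|\le\rho\|y\|+|f_j|+2\rho\|f\|\le5\rho\theta .
\]

Now use $v(z)_\dn=z\,v(z)_\up$, which reads $Q_\dn w-zQ_\up w=zy_\up-y_\dn$.
Put $q:=Q^\dagger e_{n-1}$, so that $\|q\|\le2\rho\le1/2$. Then
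$Q_\up^\dagger Q_\up=I-qq^\dagger\succeq\frac34I$, and multiplying by $Q_\up^+$ gives
\[
  Ww-zw=(Q_\up^\dagger Q_\up)^{-1}\big(z\,Q_\up^\dagger y_\up-Q_\up^\dagger y_\dn\big).
\]
Because $Q^\dagger y=0$, we have $Q_\up^\dagger y_\up=-y_{n-1}q$, which has norm at most
$10\rho^2\theta$. By Lemma~\ref{lem:shift},
$\|Q_\up^\dagger y_\dn\|\le32\rho^2\theta+10\rho^2\theta$. Altogether,
$\|Ww-zw\|\le\frac43\cdot52\rho^2\theta\le70\rho^2\theta$.
\end{proof}

\appendix

\section{Preliminaries}\label{app:prelim}

The first three facts below are in \cite{HJ12}. The fourth is
\cite[Proposition~2.5.2 and Theorem~2.6.2]{Ver18}.
\begin{itemize}
\item \emph{Weyl's inequality.} If $X$ and $Y$ are Hermitian, the $k$th largest
eigenvalues of $X$ and $X+Y$ differ by at most $\|Y\|$.
\item \emph{Gershgorin's theorem.} Each eigenvalue of a square matrix $X$ lies within
$\sum_{k\ne i}|X_{ik}|$ of $X_{ii}$ for some $i$.
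\item \emph{Continuity of eigenvalues.} The multiset of eigenvalues of a square matrix
depends continuously on its entries.
\item \emph{Hoeffding's inequality.} There is a universal $c>0$ with the following
property. If $X_0,\dots,X_{n-1}$ are independent, centered, real random variables that obey
the tail bound in assumption~C, then
$\mathbb{P}(|\sum_jX_j|\ge t)\le2\exp(-ct^2/(n\alpha^2))$ for all $t\ge0$.
\end{itemize}

\section{Deferred proof for Section~\ref{sec:main}}\label{app:noise}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $M:=\max_{\T}|p|$. Each $E_j$ is a Fourier coefficient of $p$, so $|E_j|\le M$. It
follows that $|p(z)-p(z')|\le\frac12n^2M|z-z'|$ on $\T$. Every point of $\T$ is within
$1/n^2$ of a $(4n^2)$th root of unity, so $|p|\ge M/2$ at one of these roots. If $M>\nu$,
then $|\re p|$ or $|\im p|$ exceeds $\nu/4$ there. Hoeffding's inequality and a union bound
give
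\[
  \mathbb{P}(M>\nu)\le16n^2\exp\Big(-\frac{c\nu^2}{16n\alpha^2}\Big)
  =16\,n^{2-cC_0^2/16}\le n^{-2}
\]
once $cC_0^2\ge128$.

Suppose that $M\le\nu$. The real function $\phi:=2\re p-\re E_0$ satisfies
$|\phi|\le3\nu$, and the $(j,k)$ entry of $\Toep(E)$ is the mean of $\phi(z)z^{j-k}$ over
$\T$. Hence $x^\dagger\Toep(E)x$ is the mean of $\phi(z)\,|\sum_kx_kz^{-k}|^2$, and
Parseval's identity gives $\|\Toep(E)\|\le3\nu$. Finally, put
$b:=p(z)-\mathrm{i}\im E_0$, so that $|b|\le2\nu$. The first and last entries of
$\sqrt n\,\Toep(E)v(z)$ are $\overline b$ and $z^{n-1}b$, which proves the last bound.
\end{proof}

\end{document}
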